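# Two quadratic forms disprove the Borde–Sorkin conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahinden and Jin disproved the Borde–Sorkin conjecture using the Morse function $\frac12(-x_1^2-bx_2^2+y_1^2+y_2^2)$. Their theorem says that two explicit points violate reflectivity when $b$ is sufficiently large. We give a short proof, based on the gradients of two quadratic forms. It works for every $b\ge 3+2\sqrt2$, and this constant is optimal for those two points. The same argument gives counterexamples in every dimension at least four and for every opening angle of the light cones.

## 1. Introduction

A Riemannian metric $h$, a Morse function $f$ and a constant $\zeta>1$ define a *Morse spacetime* with metric
$$g=|\nabla f|^2\,h-\zeta\,df\otimes df .$$
Gradients, lengths and angles always refer to $h$. The metric $g$ is Lorentzian away from the critical points of $f$. There, a nonzero vector is future timelike exactly when its angle with $\nabla f$ is less than $\theta=\arccos\zeta^{-1/2}$. For $\zeta=2$ we have $\theta=\pi/4$.

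Write $I^\pm$ for chronological futures and pasts. A spacetime is *causally continuous* [6] if it is distinguishing and *reflecting*. The latter means that
$$I^+(p)\subseteq I^+(q)\iff I^-(q)\subseteq I^-(p)\qquad\text{for all }p,q .$$
Borde and Sorkin conjectured that a Morse spacetime is causally continuous if and only if no critical point has index or coindex $1$.

### Previous results

Dowker, Garcia and Surya [3] proved that a critical point of index or coindex $1$ forces causal discontinuity. For the other saddle points, with $h$ Euclidean and $f=\frac12\sum a_iz_i^2$, Borde, Dowker, Garcia, Sorkin and Surya [1] proved causal continuity when all $|a_i|$ are equal. García-Heveling [5] extended this to the case where all ratios $|a_i/a_j|$ are less than $\zeta$ and at most $8/5$. From a two-dimensional model, he predicted that the conjecture fails for large ratios.

Dahinden and Jin [2] considered $\mathbb R^4$ with coordinates $(x_1,x_2,y_1,y_2)$ and
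$$h\ \text{Euclidean},\qquad \zeta=2,\qquad f=\tfrac12\left(-x_1^2-bx_2^2+y_1^2+y_2^2\right).\tag{1}$$
Their main theorem states that there is a constant $b_0$ such that the points
$$q=(\sqrt2+1,\,0,\,1,\,0),\qquad p=(-(\sqrt2-1),\,0,\,1,\,0)$$
violate reflectivity for all $b>b_0$. They give no value of $b_0$. They treat $b=8$ separately with the help of numerical plots, and leave open whether one can take $b_0\le 8$.

To my knowledge, theirs is the only earlier argument. It projects the light cones to a plane and builds a barrier from three pieces: an arc of a quartic curve, a solution of a non-Lipschitz differential equation, and a hyperbola. The pieces are matched by asymptotic estimates as $b\to\infty$.

### What is new

**Theorem.** *In the Morse spacetime (1), if $b\ge3+2\sqrt2$, then*
$$I^+(p)\subseteq I^+(q)\qquad\text{and}\qquad I^-(q)\not\subseteq I^-(p).$$
*Every Morse spacetime that has the form (1) near a critical point, with $b\ge 3+2\sqrt2$, is causally discontinuous.*

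Since $3+2\sqrt2<6$, this contains both the main theorem of [2] and the case $b=8$. The complete proof is in Section 2. It replaces the barrier construction by the two polynomials
$$u=f+x_1^2,\qquad v=f+x_1y_1,$$
which agree on the hyperplane $x_1=0$. It needs no projection, differential equation, asymptotics or numerics. The only fact it takes from causality theory is that chronological futures and pasts in a smooth Lorentzian manifold are open.

Section 3 shows that $3+2\sqrt2$ is the optimal constant for the pair $p,q$. Section 4 extends the theorem to all $\zeta>1$ and to higher dimensions.

The choice of $p$ and $q$, and the plan of using a barrier, come from [2]. The flat coordinates in Step 1 below are the classical ones for the trousers spacetime [4, 7].

**Conventions.** Timelike curves are future directed and piecewise $C^1$. In [2], timelike curves may also be *broken*, meaning that they pass continuously through a critical point. Other authors delete the critical points. The proof is valid under either convention.

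## 2. Proof of the theorem

We have $\nabla f=(-x_1,-bx_2,y_1,y_2)$.

**Lemma.** *Let $w$ be a future timelike vector at a point $z\neq0$.*

(a) *$dv(w)>0$.*

(b) *If $b\ge3+2\sqrt2$ and $u(z)=0$, then $du(w)>0$.*

*Proof.* The angle between $w$ and $\nabla f$ is less than $\pi/4$. So it suffices to show that the gradient in question is nonzero and makes an angle of at most $\pi/4$ with $\nabla f$.

(a) We have $\nabla v=\nabla f+(y_1,0,x_1,0)$. The second summand is orthogonal to $\nabla f$ and no longer than $\nabla f$.

(b) The vector $\nabla u=(x_1,-bx_2,y_1,y_2)$ has the same length as $\nabla f$. The equation $u=0$ reads $bx_2^2=x_1^2+y_1^2+y_2^2$, so $|\nabla f|^2\ge x_1^2+b^2x_2^2\ge(1+b)x_1^2$. Therefore
$$\cos\angle(\nabla u,\nabla f)=1-\frac{2x_1^2}{|\nabla f|^2}\ \ge\ \frac{b-1}{b+1}\ \ge\ \frac1{\sqrt2}.\qquad\square$$

### Step 1: $I^+(p)\subseteq I^+(q)$

This step holds for every $b>0$. On the half-plane $H=\{x_2=y_2=0,\ y_1>0\}$, put $T=f$ and $S=x_1y_1$. Then
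$$-T+iS=\tfrac12(x_1+iy_1)^2 .$$
Hence $dT^2+dS^2=|\nabla f|^2h$ on $H$, and so $g=dS^2-dT^2$ there. Thus $(T,S)$ identifies $H$ with the Minkowski plane minus the slit $\{S=0,\ T\le0\}$. In these coordinates
$$q=(-\mu,\mu),\qquad p=(\kappa,-\kappa),\qquad\text{where }\mu=\sqrt2+1,\quad \kappa=\sqrt2-1 .$$
In particular, $v=T+S$ vanishes at both points.

For $0<\delta\le1$, the straight segment from $q$ to $p_\delta=(\kappa+\delta,-\kappa)$ is timelike. It misses the slit, because $T+S>0$ after its initial point. So $p_\delta\in I^+(q)$.

If $z\in I^+(p)$, then $I^-(z)$ is a neighbourhood of $p$, so it contains some $p_\delta$. Hence $z\in I^+(q)$.

### Step 2: $I^-(q)\not\subseteq I^-(p)$

The gradient line $t\mapsto(\mu e^{-t},0,e^{t},0)$ is timelike and runs from $r=(2\mu,0,\frac12,0)$ to $q$. So $r\in I^-(q)$. Note that $x_1>0$ and $u>0$ at $r$.

Suppose that $\gamma:[0,1]\to\mathbb R^4$ is a timelike curve, possibly broken, from $r$ to $p$. Since $x_1<0$ at $p$, there is a first time $\tau\in(0,1)$ at which $x_1=0$.

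On $[0,\tau)$ the curve avoids the origin, and $u\circ\gamma$ stays positive. Indeed, at a first zero its left derivative would be at most $0$, contrary to part (b) of the Lemma. Since $u=v$ on $\{x_1=0\}$, we get
$$v(\gamma(\tau))=u(\gamma(\tau))\ge0 .$$
By part (a), $v\circ\gamma$ is strictly increasing, so $v(p)>0$. But $v(p)=0$. This contradiction shows that $r\notin I^-(p)$.

### Step 3: passing to an ambient spacetime

Suppose a Morse spacetime has a chart of the form (1), up to an additive constant in $f$, that contains the closed ball $B_R$ about $0$. Dilations of $\mathbb R^4$ preserve timelike curves. For small $\varepsilon>0$, the curves constructed above, scaled by $\varepsilon$, lie in $B_{R/2}$. So Steps 1 and 2 apply to $\varepsilon p,\varepsilon q,\varepsilon r$, provided that no timelike curve from $\varepsilon r$ to $\varepsilon p$ leaves $B_R$.

Along any timelike curve, $(f\circ\gamma)'\ge|\nabla f|\,|\gamma'|/\sqrt2$. A curve that leaves $B_R$ crosses the shell $R/2\le|z|\le R$, where $|\nabla f|\ge R/2$. So $f$ increases along it by at least $R^2/(4\sqrt2)$. For small $\varepsilon$, this exceeds
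$$f(\varepsilon p)-f(\varepsilon r)=\varepsilon^2\,(f(p)-f(r)).$$
Hence $\varepsilon p$ and $\varepsilon q$ violate reflectivity in the ambient spacetime. If the chart is all of $\mathbb R^4$, we may take $R$ large and $\varepsilon=1$. $\blacksquare$

The critical point in (1) has index and coindex $2$, so the Borde–Sorkin conjecture is false.

## 3. The constant is optimal for $p$ and $q$

**Proposition 1.** *In the spacetime (1) with $1\le b<3+2\sqrt2$, both $I^+(p)\subseteq I^+(q)$ and $I^-(q)\subseteq I^-(p)$ hold.*

*Proof.* The first inclusion is Step 1.

For the second, let $z\ne0$ lie in the plane $y_1=y_2=0$. Then
$$\langle-z,\nabla f\rangle=x_1^2+bx_2^2=\frac{b|z|^2+|\nabla f|^2}{1+b}\ \ge\ \frac{2\sqrt b}{1+b}\,|z|\,|\nabla f| .$$
In the given range of $b$ we have $2\sqrt b/(1+b)>1/\sqrt2$. So the angle between $-z$ and $\nabla f$ is bounded by a constant less than $\pi/4$. For large $k$ and every $\rho>0$, the spiral
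$$t\mapsto\rho e^{-kt}(\cos t,\sin t,0,0),\qquad 0\le t\le\pi,$$
is therefore timelike. It joins the positive $x_1$-axis to the negative $x_1$-axis.

In the coordinates $(T,S)$ of Step 1, these two half-axes are the two banks of the slit. The positive one is approached from $S>0$ and the negative one from $S<0$. For $\delta>0$, put $q_\delta=(-\mu-\delta,\mu)$ and concatenate three timelike curves:

1. the straight segment from $q_\delta$ to the point $(-\delta/2,0)$ on the positive $x_1$-axis;
2. a spiral from there to a point $(-\eta,0)$, with $\eta>0$, on the negative $x_1$-axis;
3. the straight segment from that point to $p=(\kappa,-\kappa)$.

This shows that $q_\delta\in I^-(p)$. If $z\in I^-(q)$, then $I^+(z)$ is a neighbourhood of $q$ and contains some $q_\delta$. Hence $z\in I^-(p)$. $\square$

The value $3+2\sqrt2$ is where radial null lines first appear in García-Heveling's two-dimensional model, which is the plane $y_1=y_2=0$ (see [5, §3.2] and [2, §2.3]). At that value they are the lines $x_1=\pm\sqrt b\,x_2$. The cone $\{u=0\}$ extends them to a hypersurface in $\mathbb R^4$.

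Proposition 1 concerns only the pair $p,q$. We do not claim that the spacetime is causally continuous throughout that range of $b$.

## 4. Other cone angles and dimensions

**Proposition 2.** *Let $\zeta>1$ and $n,m\ge2$. Suppose that near a critical point $h$ is Euclidean and*
$$f=\tfrac12\Big(-x_1^2-\sum_{i=2}^n b_ix_i^2+y_1^2+\sum_{j=2}^m c_jy_j^2\Big),$$
*where all $c_j>0$ and all $b_i\ge\beta:=(\sqrt\zeta+\sqrt{\zeta-1})^2$. Then the Morse spacetime is causally discontinuous.*

*Proof.* Note that $\beta=(1+\sin\theta)/(1-\sin\theta)$. Put
$$S=x_1y_1\cot\theta,\qquad u=f+x_1^2,\qquad v=f+S.$$
For the Lemma, we now need the gradients to make an angle of at most $\pi/2-\theta$ with $\nabla f$.

For $v$ this holds because $\nabla S\perp\nabla f$ and $|\nabla S|\le|\nabla f|\cot\theta$. On $\{u=0\}$ we have $\sum_{i\ge2}b_ix_i^2\ge x_1^2$, hence $|\nabla f|^2\ge(1+\beta)x_1^2$. This gives
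$$\cos\angle(\nabla u,\nabla f)=1-\frac{2x_1^2}{|\nabla f|^2}\ge\frac{\beta-1}{\beta+1}=\sin\theta ,$$
as required.

Let $H$ be the half $y_1>0$ of the $(x_1,y_1)$-plane, and put $T=f$. Then $g=(\zeta-1)(dS^2-dT^2)$ on $H$, and $(T,S)$ again identifies $H$ with the slit plane. Define $q,p\in H$ by $(T,S)=(-1,1)$ and $(1,-1)$ respectively, and let $r$ precede $q$ on its gradient line. Then $x_1>0$ and $u>0$ at $r$, while $x_1<0$ and $v=0$ at $p$.

Steps 1 and 2 now apply unchanged. In Step 3, replace $1/\sqrt2$ by $\cos\theta$ and use $|\nabla f|\ge\min(1,c_2,\dots,c_m)\,|z|$. $\square$

## 5. A remark on the earlier barrier

The first piece of the barrier in the arXiv version of [2] lies on the quartic cone where the radial vector is null. That cone is treated there as a non-timelike hypersurface. This step appears to need repair, for the following reason.

Write $\nabla f=Az$. The cone is the zero set of $G(z)=|Az|^2|z|^2-2\langle Az,z\rangle^2$. Its tangent hyperplane at a regular point $z$ contains the null vector $z$, so it is timelike unless it equals $\ker g(z,\cdot)$. Equality would require
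$$\nabla G=2|Az|^2z-8\langle Az,z\rangle Az+2|z|^2A^2z$$
to be parallel to $|Az|^2z-2\langle Az,z\rangle Az$. If $b>1$, $x_1x_2\ne0$ and $(y_1,y_2)\ne0$, then $z,Az,A^2z$ are linearly independent. So the cone is timelike at all such points.

The proof in Section 2 does not use this cone, and it confirms the theorem of [2] as stated.
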